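\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[numbers]{natbib}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\DET}{\mathit{DET}}
\newcommand{\LA}{\mathit{LA}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\seed}{\mathrm{seed}}

\begin{document}

\title{\bfseries Deterministic Auctions with Correlated Valuations\\ Beyond Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much of the optimal revenue can be obtained by making each buyer a take-it-or-leave-it offer that may depend on the other bids. The valuations are arbitrarily correlated, and the sets of buyers that can be served form an arbitrary downward-closed family. It is known that such offers are optimal when the valuations are independent, and that they lose at most a factor of $2$ when the constraint is a matroid. We settle the general case. We construct instances with $n$ buyers in which a mechanism that is truthful in expectation earns $\ln n-O(\ln\ln n)$ times as much as every deterministic or universally truthful mechanism. To our knowledge, only constant gaps were previously known for revenue with single-parameter private values. The bound is tight including its leading constant, because the lookahead auction always loses at most a factor of $\ln n+3$. We then show that on $k$-extendible constraints the lookahead auction loses only a factor of $O(\log k)$, and that this is also tight. This gives constant-factor deterministic auctions for matchings, for intersections of a constant number of matroids, and for buyers who want known bundles of constant size. Finally, we prove that the loss of $\ln n-O(\ln\ln n)$ is unavoidable even for mechanisms that are truthful in expectation, if they run in time polynomial in the length of the bids and access the prior through the conditional distributions of single buyers.
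\end{abstract}

\section{Introduction}
A seller can serve certain sets of buyers and wants to maximize her expected revenue. When the valuations are independent, \citet{myerson} tells her what to do, whatever the allocation constraint. His auction is deterministic. Each buyer faces a price computed from the other bids, and is served exactly when he is willing to pay it. A buyer in such an auction has nothing to work out, and his incentives do not depend on his attitude to risk or on how the seller tosses her coins.

With correlated valuations the optimal dominant strategy auction may have to offer lotteries. It is the solution of a linear program with variables for every vector of bids \citep{dfk}, and it is truthful only for buyers who maximize their expected utility. Research has therefore concentrated on simple auctions that are approximately optimal. The central one is the \emph{lookahead auction} of \citet{ronen}. It selects the buyers who would be served in the welfare-maximizing allocation, and offers each of them the best price given the other bids. It earns half of the optimal revenue for a single item \citep{ronen} and for every matroid constraint \citep{cfk}.

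\citet{abfkl} examined which forms of take-it-or-leave-it offers remain effective under correlation when there are several identical items. They showed that sequential posted prices lose an unbounded factor, and that a loss linear in the number of buyers remains if the seller may ask some buyers for their valuations in place of serving them. A constant factor is achieved by \emph{blind offers}, whose prices depend on all other bids. They closed by asking about non-identical items and more complex allocation constraints.

The matroid assumption does exclude many basic markets. Buyers who need bundles of items, or who interfere with one another, do not form a matroid. The analysis of the lookahead auction uses the matroid exchange property, and the auction itself can lose a logarithmic factor without it. It was not known whether this is a defect of one auction or of all of them. In this paper we ask whether some deterministic auction earns a constant fraction of the optimal revenue for every downward-closed constraint and every distribution. We show that none does, and we determine what can be achieved.

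\paragraph{Related work}
Sequential posted prices for independent valuations were analyzed by \citet{chms}. For correlated valuations, \citet{cremermclean} extract the full surplus under a rank condition, but their auction is not ex-post individually rational. All mechanisms in this paper are.

For a single item, \citet{pp} proved that finding the best deterministic auction is NP-hard. They view an auction as a family of axis-parallel segments that must not cross, and we use the same picture. \citet{dfk} asked how deterministic mechanisms compare with those that are truthful in expectation, and placed the single-item gap between $1.001$ and $5/3$. Both constants were later improved \citep{ckk,chlw}. Variants of the lookahead auction that consider several top buyers are studied in \citep{dfk,chlw,du}. For matroids, \citet{rt} find the optimal auction under affiliation and regularity, and \citet{cfk} prove the factor $2$ with no assumptions. \citet{li} analyzes the lookahead auction under a hazard rate condition. Unbounded gains from randomization were known for a buyer with a multi-dimensional valuation \citep{bckw}, where they have a different cause.

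Beyond matroids, \citet{hr} showed that the VCG auction with reserve prices can lose a logarithmic factor even for independent valuations. Their example relies on the equal-revenue distribution, as ours do, but Myerson's deterministic auction is optimal on it. In the other direction, \citet{mv} extract a logarithmic fraction of the welfare that remains after removing the best buyer, without using a prior. The constraint that allows service in only one of several disjoint markets is a standard source of hard instances for online and clock auctions \citep{bik,fggs}.

Our main lower bound uses the hypergraph container theorem \citep{bms,st}. We apply it in the way it is used to transfer extremal results to sparse random sets, a program carried out in \citep{conlongowers,schacht}.

\paragraph{Contributions and outline}
Section \ref{sec:prelim} contains the definitions. Write $\OPT$ for the optimal revenue of a mechanism that is truthful in expectation, and $\DET$ for that of a deterministic one. No universally truthful mechanism earns more than $\DET$.

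Our main result, in Section \ref{sec:nonexistence}, is that $\OPT/\DET$ can be as large as $\ln n-O(\ln\ln n)$. No computational assumption is involved. The proof has three ingredients.
\begin{itemize}
\item The buyers are divided into markets that all look equally valuable. In one random market, the valuation of each buyer can be read off the low-order digits of the other bids. In the remaining markets only a $1/\ln n$ fraction of the welfare can be extracted.
\item An offer commits the seller to serve the buyer at all higher bids. Offers made at different bid vectors can therefore collide. We plant the informative bid vectors sparsely, so that a collision typically involves at most one buyer more than can be served. A lottery then resolves the collisions at almost no cost.
\item A deterministic mechanism has to avoid every collision. The container theorem shows that it must then give up almost all of the informative offers.
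\end{itemize}

In Section \ref{sec:guarantee} we show that the lookahead auction loses at most a factor of $\ln n+3$. This bound is a short combination of ideas from \citep{ronen,cfk,mv}. Together with the lower bound, it shows that the lookahead auction has the best worst-case guarantee of all deterministic mechanisms, up to a factor of $1+o(1)$.

In Section \ref{sec:extendible} we relate the loss to the distance of the constraint from a matroid. On $k$-extendible constraints the lookahead auction loses a factor of at most $2\ln k+O(\ln\ln k)$, and in the worst case every deterministic mechanism loses $\ln k-O(\ln\ln k)$. The upper bound equals $2$ for matroids, which recovers \citep{cfk}, and it is below $4.7$ for matchings. We are not aware of an earlier constant-factor deterministic auction for matchings under arbitrary correlation.

The lower bound of Section \ref{sec:nonexistence} does not cover mechanisms that are truthful only in expectation, such as the limited-supply blind offer mechanism of \citep{abfkl}. Section \ref{sec:oracle} shows that these also lose a factor of $\ln n-O(\ln\ln n)$, unless they make exponentially many queries to the oracle that the lookahead auction uses.

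\section{Preliminaries and notation}\label{sec:prelim}
We write $[a]=\{1,\ldots,a\}$ and $H_a=\sum_{j\in[a]}1/j$, with $H_0=0$. For a vector $v$ and a set $S$ of buyers, $v(S)=\sum_{i\in S}v_i$, and $v_S$ is the restriction of $v$ to $S$.

\begin{definition}
An \emph{instance} consists of $n$ buyers, a finite set $V_i\subset\mathbb{R}_{\geq0}$ of possible valuations for each buyer, a distribution $\pi$ on $V=\prod_iV_i$, and a family $\F\subseteq 2^{[n]}$ of \emph{feasible} sets. The family is downward-closed and contains all singletons. Its \emph{rank} is the size of its largest set.
\end{definition}

Elements of $V$ are called \emph{profiles}. A mechanism maps each profile of bids to a random feasible set of served buyers and to payments. Let $x_i(v)$ be the probability that buyer $i$ is served at $v$, and let $p_i(v)$ be his expected payment.

\begin{definition}
A mechanism is \emph{truthful} if for all $i$, all $v\in V$ and all $b\in V_i$,
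\[
v_ix_i(v)-p_i(v)\ \geq\ \max\{0,\ v_ix_i(b,v_{-i})-p_i(b,v_{-i})\}.
\]
Its \emph{revenue} is $\E_{v\sim\pi}[\sum_ip_i(v)]$. We denote by $\OPT$ the largest revenue of a truthful mechanism, and by $\DET$ the largest revenue of a deterministic truthful mechanism.
\end{definition}

So ``truthful'' means dominant strategy incentive compatible and ex-post individually rational, both in expectation over the coins of the mechanism. The mechanisms we construct never charge a buyer more than the value he receives, whatever the coins. A \emph{universally truthful} mechanism is a distribution over deterministic truthful ones, so its revenue is at most $\DET$.

The following is the discrete form of Myerson's payment bound.

\begin{lemma}\label{lem:myerson}
Fix a truthful mechanism, a buyer $i$ and bids $v_{-i}$. There are numbers $y(z)\geq0$, $z\in V_i$, such that for all $v_i\in V_i$,
\[
x_i(v)=\sum_{z\leq v_i}y(z)\qquad\text{and}\qquad p_i(v)\leq\sum_{z\leq v_i}z\,y(z).
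\]
\end{lemma}
\begin{proof}
For consecutive $z'<z$ in $V_i$ put $y(z)=x_i(z,v_{-i})-x_i(z',v_{-i})$. The two incentive constraints between $z'$ and $z$ give $z'y(z)\leq p_i(z,v_{-i})-p_i(z',v_{-i})\leq z\,y(z)$, and hence $y(z)\geq 0$. For the least $z$ put $y(z)=x_i(z,v_{-i})$ and use individual rationality. Summing gives the claim.
\end{proof}

In a deterministic mechanism at most one $y(z)$ is nonzero. The mechanism thus amounts to offering each buyer a price that depends on the other bids, and serving everyone who accepts. These offers can be made sequentially in any order. Sequential posted price mechanisms and their enhanced version from \citep{abfkl} take this form once their coins are fixed.

\section{Deterministic mechanisms}

\subsection{Non-existence of good deterministic mechanisms}\label{sec:nonexistence}
A \emph{disjoint markets} constraint partitions the buyers into groups and allows exactly the subsets of a single group. We prove the following theorem.

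\begin{theorem}\label{thm:main}
For all sufficiently large $n$ there is an instance with at most $n$ buyers, in which $\pi$ has full support and
\[
\OPT\ \geq\ \bigl(\ln n-10\ln\ln n-O(1)\bigr)\cdot\DET .
\]
With half of this factor, the statement also holds for a disjoint markets constraint.
\end{theorem}

\paragraph{The constraint and the valuations}
Fix a large $n$ and put
\[
L=\lceil\ln n\rceil,\qquad r=L^4,\qquad s=\lfloor n/r\rfloor,\qquad m=\lfloor s/L^6\rfloor,\qquad \eta=L^{-2},\qquad N=rs .
\]
Then
\begin{equation}\label{eq:harmonic}
\ln n-10\ln\ln n-o(1)\ \leq\ H_m\ \leq\ L .
\end{equation}
There are $N$ buyers, partitioned into \emph{markets} $M_1,\ldots,M_r$ of size $s$. Let $t\in\{1,L\}$. A set is feasible if it lies within one market or has at most $t$ elements. For $t=1$ this is a disjoint markets constraint.

Let $q$ be a multiple of $L^2$. The valuation of buyer $i$ consists of a \emph{level} $\ell_i\in[m]$ and a \emph{color} $c_i\in[q]$:
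\[
v_i=\ell_i+\frac{c_i}{Lq}.
\]
The set $V_i$ contains all $mq$ such numbers, and we write profiles as $v=(\ell,c)$. Valuations are ordered first by level and then by color, and $\ell_i\leq v_i\leq(1+1/L)\ell_i$. Put $\SW(\ell)=\max_{S\in\F}\ell(S)$.

\begin{definition}\label{def:layered}
Suppose that a nonempty set $C(a,\lambda)\subseteq[q]^N$ is given for every $a\in[r]$ and $\lambda\in[m]^{M_a}$. The corresponding \emph{layered distribution} is generated as follows.
\begin{enumerate}
\item Draw the levels independently, with $\Prb[\ell_i\geq j]=1/j$ for $j\in[m]$.
\item Independently, draw $a\in[r]$ uniformly. We call $M_a$ the \emph{exposed} market.
\item Draw the color vector $c$ uniformly from $C(a,\ell_{M_a})$.
\end{enumerate}
The \emph{exposed welfare} of a mechanism is $G=\E[\sum_{i\in M_a}\ell_i\,x_i(v)]$.
\end{definition}

Since $\E[\ell_i]=H_m$, the levels in each market sum to $sH_m$ in expectation. The first lemma says that little more than $s$ can be collected outside the exposed market. The constants hidden in $O(\cdot)$ are absolute.

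\begin{lemma}\label{lem:hidden}
We have $\E[\SW(\ell)]=O(sL)$. On a layered distribution, every truthful mechanism has revenue at most $(1+O(1/L))\,s+2G$.
\end{lemma}
\begin{proof}
Let $\xi_1,\ldots,\xi_N$ be i.i.d.\ in $[0,m]$ with mean $\mu$ and $\E[\xi_i^2]\leq2m$. We have $\max_a\xi(M_a)\leq s\mu+(\sum_a(\xi(M_a)-s\mu)^2)^{1/2}$. Jensen's inequality therefore gives
\begin{equation}\label{eq:max}
\E\Bigl[\max_{S\in\F}\xi(S)\Bigr]\ \leq\ tm+s\mu+\sqrt{2rsm}\ =\ s\mu+O(s/L).
\end{equation}
Since $\E[\ell_i^2]=\sum_{j\in[m]}(2j-1)/j\leq2m$, the first claim follows with $\xi_i=\ell_i$.

By individual rationality, the exposed buyers pay at most $2G$ in expectation. Now condition on $a$, on $c$, and on all levels except that of one buyer $j\notin M_a$. The level $\ell_j$ still has its original distribution, because $c$ was drawn using only $a$ and $\ell_{M_a}$. A price $z\in V_j$ of level $b$ is at most $(1+1/L)b$, and $\Prb[v_j\geq z]\leq1/b$. The largest valuation that $j$ can now have is $\bar z=m+c_j/(Lq)$, and it occurs with probability $1/m$. By Lemma \ref{lem:myerson}, the conditional expected payment of $j$ is at most
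\[
\sum_{z\leq\bar z}y(z)\,z\,\Prb[v_j\geq z]\ \leq\ (1+1/L)\,x_j(\bar z,v_{-j})\ =\ (1+1/L)\,\E\bigl[m\one[\ell_j=m]\,x_j(v)\bigr].
\]
Sum over $j\notin M_a$ and remove the conditioning. The served set is feasible, so \eqref{eq:max} with $\xi_j=m\one[\ell_j=m]$ and $\mu=1$ bounds the total by $(1+O(1/L))s$.
\end{proof}

\paragraph{Planting the colors}
For the rest of this subsection $n$ is fixed and $q$ tends to infinity. The symbols $O_n,\Omega_n,o_n$ refer to this limit, and \emph{almost surely} means with probability $1-o_n(1)$. Fix $\beta$ with
\[
\frac1{t+1}<\beta<\frac1t .
\]
The first inequality will help the randomized mechanism, and the second will defeat the deterministic ones.

A \emph{seed} is a triple $(a,\lambda,c)$ with $a\in[r]$, $\lambda\in[m]^{M_a}$ and $c\in[q]^N$. For a profile $v=(\ell,c)$ write $\seed(a,v)=(a,\ell_{M_a},c)$. We \emph{plant} each seed independently with probability
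\[
\sigma=q^{-1-\beta},
\]
and let $C(a,\lambda)$ be the set of all $c$ such that $(a,\lambda,c)$ is planted. The number of pairs $(a,\lambda)$ does not depend on $q$, and $\sigma q^N\to\infty$. Hence almost surely
\begin{equation}\label{eq:size}
|C(a,\lambda)|\geq\sigma q^N/2\qquad\text{for all }(a,\lambda).
\end{equation}
Let $\pi$ be the resulting layered distribution.

\begin{lemma}\label{lem:randomized}
Almost surely there is a truthful mechanism with nonnegative payments whose revenue on $\pi$ is at least $\frac t{t+1}(sH_m-1)$.
\end{lemma}
\begin{proof}
The \emph{line of $i$ through $u$} is the set of the $mq$ profiles that agree with $u$ outside coordinate $i$. A buyer $i\in M_a$ \emph{has a claim at $u$} if $\seed(a,v)$ is planted for some $v$ on this line. Let $X(u)$ be the set of buyers with a claim at $u$. A line of $i\in M_a$ is \emph{clean} if
\begin{itemize}
\item it contains exactly one profile $v$ for which $\seed(a,v)$ is planted, and
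\item every profile $u$ on it has $X(u)\subseteq M_a$ or $|X(u)|\leq t+1$.
\end{itemize}
In that case we call $v_i$ the \emph{price} of the line.

At the bid profile $u$, let $X'$ be the set of buyers whose line through $u$ is clean and whose bid is at least its price. Then $X'\subseteq X(u)$. By the second condition, $X'$ lies within one market or has at most $t+1$ elements. In the first case the mechanism serves all of $X'$ with probability $t/(t+1)$, and nobody otherwise. In the second case it places the members of $X'$ in distinct slots out of $t+1$, discards a uniformly random slot, and serves the rest. Served buyers pay their price.

The served set is feasible, and each member of $X'$ is served with probability exactly $t/(t+1)$. Whether the line of $i$ is clean, and what its price is, do not depend on the bid of $i$. So the mechanism is truthful.

It remains to show that most lines through planted profiles are clean. Fix $v=(\ell,c)$, a market $M_a$ and a buyer $i\in M_a$, and condition on $\seed(a,v)$ being planted. Let $\Lambda$ be the line of $i$ through $v$. For $u\in\Lambda\setminus\{v\}$ and a buyer $j\neq i$ in market $M_b$, let $\Gamma_j(u)$ be the set of seeds $\seed(b,u')$ with $u'\neq u$ on the line of $j$ through $u$. These seeds differ from $\seed(b,u)$ in the level or color of $j$ and nowhere else. For fixed $u$, the sets $\Gamma_j(u)$ are therefore pairwise disjoint. None contains $\seed(a,v)$, since that seed records $v_i\neq u_i$. Consider three events.
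\begin{enumerate}
\item Some $\seed(b,u)\neq\seed(a,v)$ with $b\in[r]$ and $u\in\Lambda$ is planted. This has probability at most $rmq\sigma=O_n(q^{-\beta})$.
\item Some buyer outside $M_a$ has a claim at $v$. This has probability at most $Nmq\sigma=O_n(q^{-\beta})$.
\item For some $u\in\Lambda\setminus\{v\}$, at least $t+1$ of the sets $\Gamma_j(u)$ contain a planted seed. By disjointness, this has probability at most $mq\binom N{t+1}(mq\sigma)^{t+1}=O_n(q^{1-\beta(t+1)})$.
\end{enumerate}
All three probabilities are $o_n(1)$. If none of the events occurs, then $v$ is the only profile on $\Lambda$ whose seed for market $a$ is planted, and $X(v)\subseteq M_a$. At any other $u\in\Lambda$, only $i$ and at most $t$ other buyers have a claim. So $\Lambda$ is clean and has price $v_i$.

For fixed $\ell$, count the triples $(a,c,i)$ with $c\in C(a,\ell_{M_a})$ and $i\in M_a$ for which the line of $i$ through $(\ell,c)$ is not clean. The expected count is $o_n(\sigma q^N)$. By Markov's inequality, almost surely it is at most $\sigma q^N/(2m)$ for each of the $m^N$ vectors $\ell$. By \eqref{eq:size}, the levels of the exposed buyers whose lines are not clean then sum to at most $1$ in expectation. Every other exposed buyer pays $v_i\geq\ell_i$ with probability $t/(t+1)$.
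\end{proof}

\paragraph{Deterministic mechanisms cannot follow the planting}
We need a union bound over all deterministic mechanisms, and there are too many of them to take it directly. The following theorem reduces their number. A set of vertices in a hypergraph is \emph{independent} if it contains no edge. A family of sets is \emph{increasing} if it is closed under taking supersets.

\begin{theorem}[{\citet[Theorem 2.2]{bms}}]\label{thm:containers}
For every positive integer $h$ and all $K,\varepsilon>0$ there is $C>0$ with the following property. Let $(\mathcal V,\mathcal E)$ be an $h$-uniform hypergraph. Let $\mathcal A$ be an increasing family of subsets of $\mathcal V$, each of which has at least $\varepsilon|\mathcal V|$ vertices and contains at least $\varepsilon|\mathcal E|$ edges. Let $\theta\in(0,1)$ be such that, for every $j\in[h]$, any $j$ vertices lie together in at most $K\theta^{j-1}|\mathcal E|/|\mathcal V|$ edges. Then there are a family $\mathcal S$ of vertex sets of size at most $C\theta|\mathcal V|$, and a map $f$ from $\mathcal S$ to vertex sets not in $\mathcal A$, such that every independent set $I$ satisfies $S\subseteq I\subseteq S\cup f(S)$ for some $S\in\mathcal S$.
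\end{theorem}

Fix a level vector $\ell$. Let $\mathcal V$ be the set of pairs $(i,c_{-i})$, where $i$ is a buyer and $c_{-i}$ gives the colors of the other buyers. Thus $|\mathcal V|=Nq^{N-1}$. Call a color \emph{high} if it exceeds $(1-\eta)q$. For $A\subseteq\mathcal V$ and $c\in[q]^N$ define
\[
w(A)=q^{1-N}\sum_{(i,c_{-i})\in A}\ell_i,\qquad S_A(c)=\{i\colon c_i\text{ is high and }(i,c_{-i})\in A\}.
\]
We call $A$ \emph{admissible} if $S_A(c)\in\F$ for all $c$.

\begin{lemma}\label{lem:containers}
For large $q$ there is a family $\mathcal D_\ell$ of at most $\exp(O_n(q^{N-1-1/t}\ln q))$ subsets of $\mathcal V$ such that every admissible set is contained in a member of $\mathcal D_\ell$, and $w(D)\leq3\,\SW(\ell)/\eta$ for all $D\in\mathcal D_\ell$.
\end{lemma}
\begin{proof}
Call a set of $t+1$ buyers a \emph{circuit} if it does not lie within one market. A set of buyers is infeasible exactly when it contains a circuit. For each circuit $Z$, and each $c$ in which all members of $Z$ have high colors, form the edge $\{(i,c_{-i})\colon i\in Z\}$. The independent sets of this $(t+1)$-uniform hypergraph are the admissible sets.

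Two vertices of an edge determine $c$. Hence $\eta^{t+1}q^N\leq|\mathcal E|\leq2^Nq^N$, one vertex lies in at most $2^Nq$ edges, and two or more vertices lie together in at most $2^N$ edges. Put $\theta=q^{-1/t}$ and $K=2^NN\eta^{-(t+1)}$. Then $K\theta^{j-1}|\mathcal E|/|\mathcal V|\geq2^Nq^{1-(j-1)/t}$, so the degree conditions hold for all $j\leq t+1$.

Let $\mathcal A$ consist of the sets $A$ with $\eta\,w(A)\geq\SW(\ell)+1$. For uniformly random $c$,
\[
\eta\,w(A)=\E_c[\ell(S_A(c))]\leq\SW(\ell)+Nm\,\Prb_c[S_A(c)\notin\F].
\]
So if $A\in\mathcal A$, at least $q^N/(Nm)$ vectors $c$ have $S_A(c)\notin\F$. Each gives a different edge inside $A$. Also $|A|\geq q^{N-1}w(A)/m\geq|\mathcal V|/(Nm)$. Theorem \ref{thm:containers} thus applies with $\varepsilon=1/(2^NNm)$, and its constant $C$ does not depend on $q$.

Let $\mathcal D_\ell=\{S\cup f(S)\colon S\in\mathcal S\}$. It has at most $(|\mathcal V|+1)^{C\theta|\mathcal V|}$ members, as claimed. We have $w(S)\leq C\theta Nm\leq1$ for large $q$, and $w(f(S))<(\SW(\ell)+1)/\eta$. The bound on $w(D)$ follows because $\SW(\ell)\geq1$.
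\end{proof}

\begin{lemma}\label{lem:deterministic}
Almost surely, every deterministic truthful mechanism has exposed welfare $G=O(s/L)$ on $\pi$.
\end{lemma}
\begin{proof}
Fix $\ell$. The families $\mathcal D_\ell$ do not depend on the planting. For $D\in\mathcal D_\ell$ define
\[
Y_D=\sum_{a}\ \sum_{c\in C(a,\ell_{M_a})}\ \sum_{i\in M_a}\ell_i\one[(i,c_{-i})\in D],
\qquad
Y^*=\sum_{a}\ \sum_{c\in C(a,\ell_{M_a})}\ \sum_{i\in M_a}\ell_i\one[c_i\text{ is high}].
\]
Each is a sum of independent terms in $[0,sm]$, one for every seed $(a,\ell_{M_a},c)$. Their means are $\sigma q^Nw(D)$ and $\sigma q^N\eta\,\ell([N])$. By the Chernoff bound, such a sum with mean at most $\mu$ exceeds $2\mu$ with probability at most $\exp(-\mu/(3sm))$. So each of the inequalities
\begin{equation}\label{eq:Y}
Y_D\leq6\sigma q^N\SW(\ell)/\eta,\qquad Y^*\leq2\sigma q^N\eta\,\ell([N])
\end{equation}
fails with probability at most $\exp(-\Omega_n(q^{N-1-\beta}))$. Since $\beta<1/t$, this outweighs the size of $\mathcal D_\ell$. Almost surely, \eqref{eq:size} holds and \eqref{eq:Y} holds for all $\ell$ and all $D\in\mathcal D_\ell$. Assume that this is the case.

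Take any deterministic truthful mechanism, which may depend on the planting. For a level vector $\ell$, let $A$ be the set of pairs $(i,c_{-i})$ such that $i$ is served at $(\ell,c)$ for every high value of $c_i$. Then $S_A(c)$ is a subset of the set served at $(\ell,c)$. So $A$ is admissible and lies in some $D\in\mathcal D_\ell$.

Suppose that $i$ is served at $(\ell,c)$ and $c_i$ is not high. By monotonicity (Lemma \ref{lem:myerson}) he is served at all higher colors, so $(i,c_{-i})\in D$. Every served exposed buyer is therefore counted in $Y_D$ or in $Y^*$. Conditioned on $\ell$, the exposed welfare is at most
\[
\frac{Y_D+Y^*}{r\,\sigma q^N/2}\ \leq\ \frac{12\,\SW(\ell)}{\eta r}+\frac{4\eta\,\ell([N])}{r}.
\]
Take the expectation over $\ell$ and use Lemma \ref{lem:hidden}. The result is $O(sL\cdot L^2/L^4)+4\eta sH_m=O(s/L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
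Choose $q$ and a planting for which the conclusions of Lemmas \ref{lem:randomized} and \ref{lem:deterministic} both hold. By Lemma \ref{lem:hidden},
\[
\DET\leq(1+O(1/L))\,s\qquad\text{and}\qquad\OPT\geq\frac t{t+1}(sH_m-1).
\]
Mix $\pi$ with the uniform distribution on $V$, giving the latter a sufficiently small weight. The result has full support, and both bounds change by less than $1$. By \eqref{eq:harmonic}, the choice $t=L$ gives $\OPT/\DET\geq H_m-O(1)$. The choice $t=1$ gives $\OPT/\DET\geq H_m/2-O(1)$.
\end{proof}

Because $\pi$ has full support, the theorem remains true if truthfulness and feasibility are required only on the support, as in the ex-post notion of \citep{abfkl}.

\subsection{A revenue guarantee for the lookahead auction}\label{sec:guarantee}
We now return to an arbitrary instance. Fix a linear order on $\F$, and let $W(v)$ be the first feasible set that maximizes $v(S)$. Its members are the \emph{winners}, and the other buyers are the \emph{losers}. Let $T(v)$ be the first feasible set of losers with maximum total valuation.

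If a winner $i$ raises his bid, all sets containing $i$ gain the same amount, so $W(v)$ does not change. This has two consequences. First, the set
\[
U_i(v_{-i})=\{z\in V_i\colon i\in W(z,v_{-i})\}
\]
is upward-closed in $V_i$. Second, on the event $i\in W(v)$, both $W(v)$ and $T(v)$ are determined by $v_{-i}$.

\begin{definition}[\citep{ronen,cfk}]
The \emph{lookahead auction} offers each buyer $i$ a price $z\in U_i(v_{-i})$ that maximizes $z\,\Prb[v_i\geq z\mid v_{-i}]$. It makes no offer if $U_i(v_{-i})$ is empty or $v_{-i}$ has probability zero. We denote its revenue by $\LA$.
\end{definition}

Only winners accept, so the auction is feasible. It is deterministic and truthful.

\begin{theorem}\label{thm:rank}
If $\F$ has rank $\rho$, then $\OPT\leq(2+H_{\rho-1})\,\LA\leq(\ln\rho+3)\,\LA$.
\end{theorem}

The proof uses the decomposition of \citep{ronen,cfk}, which we include for completeness.

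\begin{lemma}\label{lem:decomposition}
For all functions $z_i=z_i(v_{-i})\geq0$,
\begin{equation}\label{eq:lazy}
\E\Bigl[\sum_{i\in W(v)}z_i\,\one[v_i\geq z_i]\Bigr]\leq\LA .
\end{equation}
Moreover, $\OPT\leq\LA+\E[v(T(v))]$.
\end{lemma}
\begin{proof}
Condition on $v_{-i}$, and let $R$ be the expected payment of $i$ in the lookahead auction. For $z\geq0$, the set $U_i(v_{-i})\cap[z,\infty)$ is either empty or consists of all valuations from some $z'\geq z$ on. Hence
\[
z\,\Prb[i\in W(v),\ v_i\geq z]\leq R .
\]
This proves \eqref{eq:lazy}. By Lemma \ref{lem:myerson}, it also shows that every truthful mechanism has
\[
\E\bigl[p_i(v)\one[i\in W(v)]\bigr]\leq\sum_zy(z)\,z\,\Prb[i\in W(v),\ v_i\geq z]\leq R .
\]
So the winners pay at most $\LA$ in expectation. The served losers form a feasible set, so by individual rationality the losers pay at most $v(T(v))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
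Let $w_1\geq\cdots\geq w_\rho$ be the valuations of the winners, padded with zeros. For a winner $i$, let
\[
\tau_i=\max_{S\in\F,\ i\notin S}v(S)-v(W(v)\setminus\{i\})
\]
be his VCG price. It is determined by $v_{-i}$ and lies in $[0,v_i]$. By \eqref{eq:lazy}, the VCG prices sum to at most $\LA$ in expectation. If $i$ is the highest winner, then $i\notin T(v)$, and so
\[
v(T(v))\leq\tau_i+w_2+\cdots+w_\rho .
\]
(If there is no winner, all valuations are zero.) For $j\geq2$, apply \eqref{eq:lazy} with $z_i$ equal to the $(j-1)$-th largest valuation in $W(v)\setminus\{i\}$, or zero if there is none. Each of the $j-1$ highest winners has $z_i=w_j\leq v_i$. Hence $(j-1)\E[w_j]\leq\LA$. It follows that $\E[v(T(v))]\leq(1+H_{\rho-1})\LA$, and Lemma \ref{lem:decomposition} completes the proof.
\end{proof}

\begin{corollary}
The supremum of $\OPT/\DET$ over instances with $n$ buyers is $(1+o(1))\ln n$, and so is the supremum of $\OPT/\LA$.
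\end{corollary}

\begin{remark}
The proof of Lemma \ref{lem:decomposition} needs truthfulness and feasibility only among profiles in the support of $\pi$: apply Lemma \ref{lem:myerson} to the conditional support of $v_i$. Theorem \ref{thm:rank}, and Theorem \ref{thm:extendible} below, thus also hold against the larger ex-post benchmark of \citep{abfkl}.
\end{remark}

\section{Constraints with limited exchange}\label{sec:extendible}
In the instances of Theorem \ref{thm:main}, serving one buyer can rule out a whole market. In many applications a buyer displaces only a few others, although the feasible sets are large. The following notion of \citet{mestre} captures this.

\begin{definition}
A downward-closed family $\F$ is \emph{$k$-extendible} if the following holds. Whenever $A\subseteq B\in\F$, $e\notin B$ and $A\cup\{e\}\in\F$, there is $Z\subseteq B\setminus A$ with $|Z|\leq k$ and $(B\setminus Z)\cup\{e\}\in\F$.
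\end{definition}

Matroids are $1$-extendible, and intersections of $k$ matroids are $k$-extendible \citep{mestre}. The constraint is also $k$-extendible when there are distinct items and each buyer wants a known bundle of at most $k$ of them. Matchings are the case $k=2$. The greedy algorithm can lose a factor of $k$ in welfare on these families. We show that the loss in revenue of the lookahead auction is only logarithmic.

\begin{theorem}\label{thm:extendible}
If $\F$ is $k$-extendible, then for every $\gamma>1$,
\[
\OPT\leq\Bigl(1+\frac{\gamma}{\gamma-1}\ln(\gamma k^2)\Bigr)\LA .
\]
\end{theorem}

For $k=1$ the factor tends to $2$ as $\gamma\to1$. For $k=2$ and $\gamma=4$ it is below $4.7$. For large $k$ and $\gamma=\ln k$ it is $2\ln k+O(\ln\ln k)$.

For matroids, the VCG prices alone cover the valuations of the losers. This already fails for a path with three edges, where two heavy outer edges win at VCG price zero. We instead derive from the losers a reference price for each winner, which is accurate enough up to a factor polynomial in $k$.

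\begin{lemma}\label{lem:exchange}
Let $\F$ be $k$-extendible, and write $W=W(v)$ and $T=T(v)$. There are numbers $z_i\geq0$, $i\in W$, that depend only on the set $W$ and the valuations of the losers, such that
\[
\sum_{i\in W}z_i\leq k\,v(T)\qquad\text{and}\qquad v(T)\leq\sum_{i\in W}\min\{v_i,kz_i\}.
\]
\end{lemma}
\begin{proof}
List $T$ as $e_1,\ldots,e_h$ in order of nonincreasing valuation, breaking ties by index. We insert these buyers into $W$ one at a time. Put $Y_0=W$. At step $j$, apply extendibility to $A=\{e_1,\ldots,e_{j-1}\}$, $B=Y_{j-1}$ and $e=e_j$. This gives a set $Z_j\subseteq W\cap Y_{j-1}$ of size at most $k$ such that $Y_j=(Y_{j-1}\setminus Z_j)\cup\{e_j\}$ is feasible. We choose $Z_j$ by a fixed rule that ignores the valuations. The sets $Z_j$ are disjoint. With $W_0=W\setminus\bigcup_jZ_j$ we have
\begin{equation}\label{eq:Yj}
Y_{j-1}=\{e_1,\ldots,e_{j-1}\}\cup W_0\cup Z_j\cup\cdots\cup Z_h .
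\end{equation}
Put $z_i=v_{e_j}$ for $i\in Z_j$, and $z_i=0$ for $i\in W_0$. The first inequality follows.

For the second, let $P$ be the set of $i\in W\setminus W_0$ with $v_i>kz_i$. Start from the feasible set $X=Y_h=T\cup W_0$. We put the members of $P$ back, first those in $Z_h$, then those in $Z_{h-1}$, and so on. When $i\in Z_j$ is due, let $A=X\setminus\{e_j,\ldots,e_h\}$. All members of $P$ inserted so far lie in $Z_j\cup\cdots\cup Z_h$. By \eqref{eq:Yj}, the set $A\cup\{i\}$ is contained in $Y_{j-1}$, and so it is feasible. By extendibility we can insert $i$ into $X$ after deleting at most $k$ buyers from $\{e_j,\ldots,e_h\}$. Each of them has valuation at most $z_i$.

The final set $X$ is feasible and $W$ is optimal, so
\[
v(W)\geq v(X)\geq v(W_0)+v(P)+v(T)-k\sum_{i\in P}z_i .
\]
Rearranging gives $v(T)\leq v(W\setminus(W_0\cup P))+\sum_{i\in P}kz_i=\sum_{i\in W}\min\{v_i,kz_i\}$.
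\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extendible}]
On the event $i\in W(v)$, the number $z_i$ of Lemma \ref{lem:exchange} is determined by $v_{-i}$. So \eqref{eq:lazy} applies to the prices $\alpha z_i$ for every constant $\alpha>0$. We have
\[
\min\{v_i,kz_i\}=\int_0^kz_i\one[v_i\geq\alpha z_i]\,d\alpha\ \leq\ \frac{z_i}{\gamma k}+\int_{1/(\gamma k)}^{k}\alpha z_i\,\one[v_i\geq\alpha z_i]\,\frac{d\alpha}{\alpha}.
\]
Sum over the winners and take expectations. Lemma \ref{lem:exchange} and \eqref{eq:lazy} give
\[
\E[v(T(v))]\leq\frac1\gamma\E[v(T(v))]+\LA\cdot\ln(\gamma k^2).
\]
The theorem now follows from Lemma \ref{lem:decomposition}.
\end{proof}

\begin{corollary}
The supremum of $\OPT/\DET$ over $k$-extendible constraints lies between $\ln k-O(\ln\ln k)$ and $2\ln k+O(\ln\ln k)$. It is $\Theta(\log k)$ for intersections of $k$ matroids, and also for known bundles of at most $k$ items.
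\end{corollary}
\begin{proof}
The upper bounds are Theorem \ref{thm:extendible}. For the lower bounds use Theorem \ref{thm:main} with $n=k$. Every downward-closed family on at most $k$ buyers is $k$-extendible. The feasible sets of a disjoint markets constraint are the independent sets of a graph, here on at most $k$ vertices. Creating one item for each edge gives bundles of at most $k$ items. Partitioning the edges into at most $k$ matchings gives at most $k$ partition matroids whose intersection is the constraint.
\end{proof}

\section{Limitations of randomized mechanisms with oracle access}\label{sec:oracle}
Theorem \ref{thm:main} shows that a guarantee better than that of the lookahead auction requires lotteries. It leaves open whether a simple mechanism with lotteries could achieve one. The lookahead auction consults the prior once for each buyer, through the following oracle.

\begin{definition}
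A \emph{conditional query} is a pair $(j,b_{-j})$. Its answer is the distribution of $v_j$ conditioned on $v_{-j}=b_{-j}$, or ``undefined'' if that event has probability zero. A \emph{$Q$-query mechanism} for $(\F,V)$ receives the bids, makes at most $Q$ adaptive conditional queries, and outputs a feasible set and payments. It may use randomness and unlimited computation. It must be truthful for every distribution on $V$.
\end{definition}

\begin{theorem}\label{thm:oracle}
For all sufficiently large $n$ and every $Q\geq1$, there are a disjoint markets constraint on at most $n$ buyers and sets $V_i$ of size at most $Qn^2$ with the following property. For every $Q$-query mechanism there is a distribution on which $\DET$ exceeds its revenue by a factor of at least $\ln n-10\ln\ln n-O(1)$.
\end{theorem}

For $Q=2^n$ the valuations in the proof have $O(n)$ bits, and welfare maximization is trivial. So with this oracle, no polynomial-time reduction from revenue to welfare improves on the lookahead auction by more than a factor of $1+o(1)$ in the worst case.

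\begin{proof}
Use the constraint and valuations of Section \ref{sec:nonexistence}, with $t=1$ and $q=QnL^2$. For every pair $(a,\lambda)$ choose one color vector $c(a,\lambda)$, uniformly and independently. Let $\pi$ be the layered distribution with $C(a,\lambda)=\{c(a,\lambda)\}$. There are $rm^s\leq n^{s+1}$ pairs.

\emph{The optimum is large.} Except with probability at most $n^{2s+2}N^2q^{2-N}=o(1)$, any two of the chosen vectors differ in at least three coordinates. Assume this. Offer buyer $i\in M_a$ the price $z$ if the profile $(\ell,c)=(z,v_{-i})$ has $c=c(a,\ell_{M_a})$. At most one $z$ qualifies. If buyers from two different markets received offers at the same profile, two chosen vectors would differ in at most two coordinates. So the mechanism is feasible. It collects the valuations of all exposed buyers, and hence $\DET\geq sH_m$.

\emph{The mechanism sees only one component.} Let $\pi^{a,\lambda,c}$ be the distribution with colors $c$, levels $\lambda$ on $M_a$, and the other levels drawn as in Definition \ref{def:layered}. We call it a \emph{component}; $\pi$ is a mixture of components. Fix a $Q$-query mechanism. Its \emph{ideal run} for $(a,\ell,c)$ is its run on the bids $(\ell,c)$ with the oracle of $\pi^{a,\ell_{M_a},c}$. Let $\hat x_i(a,\ell,c)$ be the probability that this run serves $i$.

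Say that a query $(j,b_{-j})$ \emph{touches} a color vector if the colors in $b_{-j}$ agree with it outside $j$. Suppose the true distribution is a mixture containing $\pi^{a,\ell_{M_a},c}$. With the same coins, the true run on $(\ell,c)$ equals the ideal run, unless a query of the ideal run touches the color vector of another component.

In $\pi$, the other color vectors are uniform and independent of the ideal run. The two runs thus differ with probability at most $Qn^{s+1}q^{1-N}=o(1/(sm))$. Averaging over the choice of $\pi$, the exposed welfare satisfies
\begin{equation}\label{eq:ideal}
\E[G]\leq\E_\ell\Bigl[\frac1r\sum_ag_a(\ell)\Bigr]+o(1),\qquad\text{where}\quad g_a(\ell)=\sum_{i\in M_a}\ell_i\,\E_c[\hat x_i(a,\ell,c)]
\end{equation}
and $c$ is uniform.

\emph{Ideal runs must be cautious.} Fix $\ell$. We build a distribution on which $r$ offers collide. Make the following choices independently. Draw $u\in[q]^N$ uniformly. For each $a$, draw a buyer $i_a\in M_a$ with probability proportional to his level, and draw $d_a\in[\eta q]$ uniformly. Let $c^a$ be $u$ with coordinate $i_a$ decreased by $d_a$ modulo $q$. Let $\pi^*$ be the uniform mixture of the components $\pi^{a,\ell_{M_a},c^a}$, and let $x^*$ be the allocation rule of the mechanism on $\pi^*$.

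The buyers $i_a$ are in different markets, so $\sum_ax^*_{i_a}(\ell,u)\leq1$. Except with probability $\eta$, the subtraction of $d_a$ does not wrap around. In that case monotonicity gives $x^*_{i_a}(\ell,c^a)\leq x^*_{i_a}(\ell,u)$.

The vector $c^a$ is uniform, and independent of all the chosen buyers and shifts. Condition on $c^a$, on the chosen buyers and on the coins. This fixes the queries of the ideal run for $(a,\ell,c^a)$. For $b\neq a$, the vector $c^b$ has the entry $c^a_{i_a}+d_a$ in coordinate $i_a$ and the entry $c^a_{i_b}-d_b$ in coordinate $i_b$, both modulo $q$. A query specifies at least one of these two coordinates. So it touches $c^b$ with probability at most $1/(\eta q)=1/(Qn)$. The true and the ideal run therefore differ with probability at most $r/n$. Combining these facts,
\[
\sum_a\frac{g_a(\ell)}{\ell(M_a)}=\sum_a\E[\hat x_{i_a}(a,\ell,c^a)]\leq1+r\Bigl(\eta+\frac rn\Bigr).
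\]
Since $\ell(M_a)\leq\SW(\ell)$, we get
\[
\frac1r\sum_ag_a(\ell)\leq\SW(\ell)\Bigl(\frac1r+\eta+\frac rn\Bigr)=\SW(\ell)\cdot O(L^{-2}).
\]

By \eqref{eq:ideal} and Lemma \ref{lem:hidden}, $\E[G]=O(s/L)$. By Markov's inequality, some choice of $\pi$ has both $G=O(s/L)$ and $\DET\geq sH_m$. On this distribution the mechanism earns at most $(1+O(1/L))s$, again by Lemma \ref{lem:hidden}. The theorem follows from \eqref{eq:harmonic}.
\end{proof}

\section{Open problems}
The valuations in Theorem \ref{thm:main} take very many values, and we have not bounded their number. It would be interesting to know how the gap depends on that number. Our distributions are also far from affiliated. Does affiliation restore a constant gap for every downward-closed constraint?

For $k$-extendible constraints, the leading constants in our bounds are $1$ and $2$, and we do not know which is correct.

Theorem \ref{thm:oracle} concerns queries about one buyer at a time, and it requires fewer queries than there are possible valuations. The oracle model of \citep{rs,dfk} is more generous: it allows queries about several buyers and time polynomial in $\sum_i|V_i|$. Can a mechanism that is truthful in expectation achieve a constant fraction of the optimal revenue in that model, for every downward-closed constraint?

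\end{document}
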